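\documentclass[11pt,reqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Po}{\mathrm{Po}}
\newcommand{\WJ}{W^{\mathrm{JSQ}}}
\newcommand{\WR}{W^{\mathrm{RR}}}

\title{Join-the-Shortest Queue under Communication Latency:\\
Optimality and Exact Waiting Times in Heavy Traffic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The optimality of Join-the-Shortest Queue (JSQ), and its many-server limit
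theorems, assume that the dispatcher sees each departure instantly. We study $N$
exponential servers at load $1-\eps$ whose departures become known after a
latency $\tau$, and we optimize over all dispatching policies. As $\eps\to0$, we
prove that joining the server with the fewest unacknowledged tasks is
asymptotically optimal whenever $\tau\eps^2\to0$, however $N$ grows, and we
compute the optimal mean waiting time. When $\tau\eps^2\to\infty$, feedback is
worthless and round-robin is optimal. In the super-Halfin-Whitt window, the Gamma
limit of Zhao, Banerjee and Mukherjee persists while $\tau$ stays below $\eps$ and
turns into a Rayleigh law at $\tau=\eps$. Beyond this point no policy has
vanishing waiting time. The optimum climbs a staircase with steps at
$\tau^k=k!\,\eps$, and eventually grows like $\sqrt{\tau\log(1/(\tau\eps^2))}$.
\end{abstract}

\section{Introduction}

\subsection{Background and motivation.}
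Tasks arrive at a dispatcher as a Poisson process of rate $\lambda=N-\delta$. Each
must be sent at once to one of $N$ parallel queues with unit-mean exponential
service times. Write $\eps=\delta/N$, so that the load is $1-\eps$. If the
dispatcher knows the current queue lengths, then JSQ is optimal \cite{Win,EVW}, and
its waiting time is the price of keeping parallel queues in place of a central one.
Zhao, Banerjee and Mukherjee \cite{ZBM} found this price in the
super-Halfin-Whitt window $\eps=\beta N^{-\alpha}$, $1/2<\alpha<1$. The centered and
scaled number of tasks converges to a $\mathrm{Gamma}(2,\beta)$ law, and the mean
waiting time is asymptotic to $2/\delta$, twice that of the M/M/$N$ queue.

In that window a server that empties receives a new task within time of order
$\eps$. A dispatcher that reaches its servers over a network cannot react faster
than one round trip, and in a large, heavily loaded system a round trip can easily
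exceed $\eps$. The cost of parallel queues therefore depends on the latency as well
as on the load. With latency, the classical optimality proof is no longer available.
The dispatcher faces a partially observed control problem, in which the timing of
all its recent decisions carries information. Moreover, joining the queue that was
shortest some time ago is known to cause herding \cite{Mit}. This leads to the
question of the present paper: \emph{what is the smallest waiting time achievable
with delayed information, and which policy achieves it?}

We answer the question in heavy traffic, for all scalings of $N$ and for all
latencies outside the single scale $\tau\asymp\eps^{-2}$. On that scale we determine
the optimum up to a constant factor. For $\tau\ll\eps^{-2}$ the answer is JSQ applied
to the number of tasks that have been sent to a server and not yet acknowledged.
This rule is known in practice as \emph{least outstanding requests}. It needs no
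knowledge of $\tau$ or of the load.

\subsection{Literature review.}
Without latency, JSQ has been analyzed in the Halfin-Whitt regime
$\delta\asymp\sqrt N$ \cite{EG,Bra}, in the super-Halfin-Whitt regime
\cite{LY,ZBM}, in the non-degenerate slowdown regime $\delta\asymp1$ \cite{GW}, and
at still heavier loads \cite{HM}. See \cite{BBLM} for a survey. The approximation
of the number of idle servers by a fast M/M/1 queue, which we use in
Section~\ref{sec:bounded}, comes from \cite{GW,ZBM}.

Mitzenmacher \cite{Mit} asked how useful old information is, and Dahlin \cite{Dah}
proposed rules that take its age into account. Exact solutions are rare. For two
queues in discrete time, joining the shortest expected queue is optimal when the
delay is one slot, but not for longer delays \cite{KK}. Lipshutz \cite{Lip} posed
load balancing with delayed information as an open problem. Atar and Lipshutz
\cite{AL} proved a diffusion limit for a particular policy, with $N$ fixed and the
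delay on the diffusion time scale. The closest optimality result is that of Zhou,
Shroff and Wierman \cite{ZSW}. It gives heavy-traffic optimality for fixed $N$ when
the errors in the dispatcher's estimates stay bounded. In that setting the term
$1/\delta$ dominates and the latency does not appear in the limit. We know of no
earlier result that identifies the optimal waiting time in a heavy-traffic regime
where the latency does contribute.

A single server fed with latency resembles an inventory with lost sales and a lead
time. There, base-stock policies are asymptotically optimal for large penalties and
a fixed lead time \cite{HJMR}, and constant-order policies are asymptotically
optimal for long lead times and a fixed penalty \cite{GKLSS,XG}. JSQ and round-robin
are the counterparts of these two policies. Two of our lower bounds borrow from this
literature: \eqref{eq:psi} is a comparison with backlogging as in \cite{JSS,HJMR},
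and the convexity argument in Section~\ref{ssec:rr} follows \cite{XG}. Our problem
differs in that the dispatcher cannot choose when tasks arrive, so the servers are
coupled, and in that the three parameters vary together.

\subsection{Our contributions.}
\paragraph{(a) Optimality.}
Theorem~\ref{thm:opt} shows that JSQ is asymptotically optimal among all policies
when $\tau\eps^2\to0$. Theorem~\ref{thm:rr} shows that round-robin, which uses no
feedback, is asymptotically optimal when $\tau\eps^2\to\infty$. Information about
departures is thus useful up to age $\eps^{-2}$ and no longer.

\paragraph{(b) The optimal waiting time.}
Theorem~\ref{thm:value} gives the optimal mean waiting time explicitly. When it is
bounded and $\delta=o(\sqrt N)$, the theorem also gives the limit law of the number
of tasks. Table~\ref{tab} shows the result in the window of \cite{ZBM}. The case
$\tau=0$ recovers the stationary limit and the mean waiting time found there.

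\begin{table}[ht]
\centering
\def\arraystretch{1.3}
\begin{tabular}{l|l|l}
Latency & Optimal mean waiting time & Attained by\\ \hline
$\tau/\eps\to\gamma<1$ & $2/((1-\gamma)\delta)$ & JSQ\\
$\tau=\eps$ & $\sqrt{\pi/(2\delta)}$ & JSQ\\
$\tau^k/(k!\,\eps)\to\gamma>1$, $k=1,2,\dots$ & $k-1/\gamma$ & JSQ\\
$\tau>0$ fixed & $\log(1/\eps)/\log\log(1/\eps)$ & JSQ\\
$\log(1/\eps)\ll\tau\ll\eps^{-2}$ & $\sqrt{\tau\log(1/(\tau\eps^2))}$ & JSQ\\
$\tau\gg\eps^{-2}$ & $1/(2\eps)$ & round-robin
\end{tabular}
\caption{Leading-order behavior for $\eps=\beta N^{-\alpha}$, $1/2<\alpha<1$.}
\label{tab}
\end{table}

The proofs rest on the fact that the last $\tau$ units of service are independent of
everything the dispatcher knows. Under any policy, this bounds the idleness from
below by a convex function of the number of outstanding tasks. For JSQ we show by
sample-path arguments that the outstanding tasks are balanced well enough to attain
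the bound to the accuracy needed. The bounds on idleness are turned into bounds on
waiting either by a Loynes-type representation, or by stationary drift identities
in the spirit of \cite{ES,Bra}.

\subsection{Notation and organization.}
All limits are taken along a sequence of triples $(N,\eps,\tau)$ with $\eps\to0$, and
the index is suppressed. We pass to subsequences freely. We write $a\sim b$ if
$a/b\to1$. Constants $c,C>0$ may change from line to line and do not depend on the
index. An event holds \emph{with overwhelming probability} (w.o.p.) if its
complement has probability $O(N^{-r})$ for every $r$. A Poisson variable with mean
$\tau$ is written $\Po(\tau)$. For a point process $A$, the number of points in
$(s,t]$ is $A(s,t]$. We use Kingman's bound \cite{Kin}: a random walk with mean
increment $-\mu<0$ and increment variance $v$ has expected supremum at most
$v/(2\mu)$. By discretization, the same holds for L\'evy processes.

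Section~\ref{sec:main} states the results. Section~\ref{sec:path} contains the
sample-path estimates. Sections~\ref{sec:large} and~\ref{sec:bounded} treat diverging
and bounded waiting times. Routine estimates are proved in the appendix.

\section{Model description and main results}\label{sec:main}

Let $A$ be the arrival process and $A_i$ the process of tasks sent to server $i$. Let
$Q_i(t)$ be the number of tasks at server $i$, which serves them in order of arrival.
Service is generated by independent unit-rate Poisson processes $P_i$. A point of
$P_i$ is a departure if server $i$ is nonempty, and is \emph{lost} otherwise. Let
$D_i$ and $L_i=P_i-D_i$ count the departures and the lost points. We write $P,D,L$ for
the sums over $i$, and
\[
T(t)=\sum_iQ_i(t),\qquad I(t)=\#\{i:Q_i(t)=0\}.
\]
Each departure is \emph{acknowledged} at the dispatcher $\tau\ge0$ time units later. If
tasks also take a fixed time to reach the servers, a shift of the servers' clocks gives
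the same model with $\tau$ the round-trip time.

An \emph{admissible policy} is a stationary version of $(A_i,P_i,Q_i)_{i\le N}$ on $\R$
with $\E T<\infty$, together with a filtration $(\cF_t)$ such that
\begin{itemize}
\item $A$ and the $P_i(\cdot-\tau)$ are independent Poisson processes with respect to
$(\cF_t)$;
\item the $A_i$ and the $Q_i(\cdot-\tau)$ are adapted to $(\cF_t)$.
\end{itemize}
The dispatcher may thus know all parameters, randomize, and use all past arrivals, all
its own decisions, and the whole history of the servers up to time $t-\tau$. By Little's
law the mean waiting time is $W=\E T/\lambda-1$. Let $W^*$ be the infimum of $W$ over
admissible policies.

The number of \emph{outstanding} tasks at server $i$ is
\begin{equation}\label{eq:X}
X_i(t)=Q_i(t-\tau)+A_i(t-\tau,t]=Q_i(t)+D_i(t-\tau,t].
\end{equation}
It is $\cF_t$-measurable. Put $S=\sum_iX_i$ and $x=S/N$, so that
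\begin{equation}\label{eq:W}
W=\frac{\E x}{1-\eps}-1-\tau .
\end{equation}
By \emph{JSQ} we mean the policy that sends each task to a server with the smallest
$X_i$, with ties broken uniformly. It has a stationary version by Lemma~\ref{lem:stab}.
Let $\WJ$ and $\WR$ be the mean waiting times under JSQ and round-robin.

\begin{theorem}\label{thm:opt}
Let $\eps\to0$ and $\tau\eps^2\to0$, with $N$ varying arbitrarily. Then
\[
\WJ=(1+o(1))\,W^*+o(1).
\]
If also $\delta=o(\sqrt N)$, or $\liminf\tau/\eps>1$, then $\WJ\sim W^*$.
\end{theorem}

To describe $W^*$, let $h\ge0$ solve
\begin{equation}\label{eq:h}
(\tau+h)\log(1+h/\tau)-h=\Lambda,\qquad \Lambda:=\log\frac1{\eps\sqrt{1+\tau}},
\end{equation}
with $h=0$ if $\tau=0$. Let $F(k)=\PP(\Po(\tau)\ge k)$ for integers $k\ge0$, and extend $F$
to $[0,\infty)$ by linear interpolation. Let $f$ be the probability density
\begin{equation}\label{eq:f}
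f(y)\ \propto\ (y\wedge1)\exp\Big\{-(y\wedge1)-\delta y-N\int_{1+y}^\infty F(v)\,dv\Big\},
\qquad y>0,
\end{equation}
and let $w$ be its mean.

\begin{theorem}\label{thm:value}
Let $\eps\to0$ and $\tau\eps^2\to0$.
\begin{enumerate}
\item[\normalfont(i)] If $h+1/\delta\to\infty$, then $W^*\sim\WJ\sim h+1/\delta$.
\item[\normalfont(ii)] If $h+1/\delta$ is bounded and $\delta=o(\sqrt N)$, then
$W^*\sim\WJ\sim w$. Moreover, if $Y$ has density $f$, then under JSQ the L\'evy distance
between the laws of $(T-N)/(Nw)$ and $Y/w$ tends to zero.
\item[\normalfont(iii)] If $h$ is bounded and $\delta\ge c\sqrt N$, then $W^*$ and $\WJ$
both equal $y_0+o(1)$, where $y_0=\inf\{y\ge0:F(1+y)\le\eps\}$.
\end{enumerate}
\end{theorem}

Part (i) is proved in Section~\ref{sec:large}, and parts (ii) and (iii) in
Section~\ref{sec:bounded}.

\begin{remark}
In part (i), the term $1/\delta$ is the waiting time of a central queue, and $h$ is a
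safety stock that each server must hold against the services the dispatcher has not yet
seen. In part (ii), the logarithmic derivative of $f$ is
\[
(1/y-1)^++NF(1+y)-\delta .
\]
The first term counts servers that are known to be idle, and is the source of the Bessel
drift in \cite{GW,ZBM}. The second counts servers that are idle without the dispatcher's
knowledge. For $\tau=0$ and fixed $\delta$, $f$ is the stationary density of the diffusion
in \cite{GW}.
\end{remark}

\begin{theorem}\label{thm:rr}
Let $\eps\to0$, with $N$ varying arbitrarily. Then $\WR\sim(1+1/N)/(2\eps)$, and:
\begin{enumerate}
\item[\normalfont(i)] if $\tau\eps^2\to\infty$, then $W^*\sim\WR$;
\item[\normalfont(ii)] if $\liminf\tau\eps^2>0$, then $\liminf W^*/\WR>0$;
\item[\normalfont(iii)] if $\tau\eps^2\to0$, then $W^*/\WR=2/(N+1)+o(1)$.
\end{enumerate}
\end{theorem}

Theorem~\ref{thm:rr} is proved in Section~\ref{ssec:rr}.

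\begin{corollary}\label{cor}
Let $\eps=\beta N^{-\alpha}$ with $\beta>0$ and $1/2<\alpha<1$. Then the entries of
Table~\ref{tab} hold. Moreover, under JSQ:
\begin{enumerate}
\item[\normalfont(i)] if $\tau/\eps\to\gamma\in[0,1)$, then $(T-N)/N^\alpha$ converges in law
to the Gamma distribution with shape $2$ and rate $(1-\gamma)\beta$;
\item[\normalfont(ii)] if $(\tau/\eps-1)\sqrt\delta\to\gamma\in\R$, then
$\sqrt\delta\,(T-N)/N$ converges in law to the density proportional to
$ze^{\gamma z-z^2/2}$ on $(0,\infty)$.
\end{enumerate}
\end{corollary}

\begin{remark}[What remains open]
When $\tau\eps^2$ tends to a positive constant, which is the scale of \cite{AL}, we obtain
$W^*$ only up to a constant factor. When $\delta\ge c\sqrt N$ and $\tau\le(1+o(1))\eps$, we
show that $\WJ\to0$ but do not identify the limit of $\WJ/W^*$. Throughout, service times are
exponential, the latency is deterministic, and there is one dispatcher.
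\end{remark}

\begin{proof}[Proof of Theorem~\ref{thm:opt} and Corollary~\ref{cor}]
Every subsequence has a further subsequence covered by one part of
Theorem~\ref{thm:value}. In part (iii), $\liminf\tau/\eps>1$ implies $\liminf y_0>0$. This
proves Theorem~\ref{thm:opt}.

For $y\in(0,1)$ and $\tau\to0$ we have $NF(1+y)=N\tau(1-y)+O(N\tau^2)$. Hence the logarithmic
derivative of the density of $\delta Y$ tends to $1/z-(1-\gamma)$ in case (i) of the corollary.
That of $\sqrt\delta\,Y$ tends to $1/z+\gamma-z$ in case (ii). The densities are log-concave,
so the laws and their means converge. This also gives the first two rows of the table. In the
third row, $F(k+\theta)=(1-\theta+o(1))\gamma\eps$ for $\theta\in[0,1]$. Since
$\delta\to\infty$, $f$ concentrates at $k-1/\gamma$. The next two rows follow by solving
\eqref{eq:h}, and the last row from Theorem~\ref{thm:rr}.
\end{proof}

\section{Sample-path analysis}\label{sec:path}

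For integers $\ell\ge0$ define
\[
n_\ell=\#\{i:X_i>\ell\},\qquad R_\ell=\sum_i(X_i-\ell)^+,\qquad
\Delta_\ell=\sum_i(\ell-X_i)^+ .
\]
Let $J=\Delta_1$ be the number of servers known to be idle, so that $J\le I$. Let
$G=x-\min_iX_i$. We call the points of $P_i(\cdot-\tau)$ \emph{potential acknowledgements}. Put
$V(s,t]=P(s-\tau,t-\tau]-A(s,t]$. Under any policy,
\begin{equation}\label{eq:V}
S(t)-S(s)=-V(s,t]+L(s-\tau,t-\tau]\ \ge\ -V(s,t].
\end{equation}

\subsection{Idleness under an arbitrary policy.}
\begin{lemma}\label{lem:basic}
Under any admissible policy, $\E I=\delta$ and the following hold.
\begin{enumerate}
\item[\normalfont(i)] $L_i(t-\tau,t]\ge P_i(t-\tau,t]-X_i(t)$, with equality if $Q_i(t)=0$.
\item[\normalfont(ii)] $\PP(Q_i(t)=0\mid\cF_t)\le F(X_i(t))$, with equality if
$A_i(t-\tau,t]=0$.
\item[\normalfont(iii)] For finitely supported $g:\mathbb Z\to\R$,
\[
\E\big[\lambda g(S(t)+1)-(N-I(t-\tau))\,g(S(t))\big]=0 .
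\]
\end{enumerate}
\end{lemma}
\begin{proof}
In the filtration $(\cF_t)$, the process $S$ jumps up at rate $\lambda$ and down at rate
$N-I(t-\tau)$. Stationarity of $S$ gives $\E I=\delta$, and stationarity of $\sum_{j\le S}g(j)$
gives (iii). Part (i) follows from \eqref{eq:X}. By (i), $Q_i(t)=0$ requires
$P_i(t-\tau,t]\ge X_i(t)$. If no task was sent to $i$ in $(t-\tau,t]$, this condition is also
sufficient. Since $P_i(t-\tau,t]$ is independent of $\cF_t$, part (ii) follows.
\end{proof}

\subsection{Long and short queues under JSQ.}
In the rest of this section the policy is JSQ. The next lemma is proved in
Appendix~\ref{app:stab}.

\begin{lemma}\label{lem:stab}
For all $N$, $\eps\in(0,1)$ and $\tau\ge0$, JSQ has a stationary version, and it visits the state
$X=0$ infinitely often in both directions of time. Each moment of $S$ is bounded by a polynomial in
$N$, $\tau$ and $1/\eps$. In particular, Lemma~\ref{lem:basic}(iii) holds for $g$ of polynomial
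growth.
\end{lemma}

Define
\[
\Xi(t)=\sup_{s\ge0}\Big\{\frac{V(t-s,t]}N-\frac{(s-\tau)^+}2\Big\},\qquad
U_i(t)=\sup_{s\ge\tau}\Big\{\frac{s-\tau}2-P_i(t-s,t-\tau]\Big\}.
\]
The $U_i(t)$ are nonnegative and i.i.d., and their law is fixed and has an exponential tail.

\begin{lemma}\label{lem:tall}
If $X_i(t)>0$ and server $i$ last received a task at time $t-s$, then
\begin{equation}\label{eq:tall}
X_i(t)\le x(t)+1+\frac{V[t-s,t]}N-\frac{(s-\tau)^+}2+U_i(t).
\end{equation}
Consequently $X_i\le x+1+\Xi+U_i$ for every $i$.
\end{lemma}
\begin{proof}
Just before time $t-s$, $X_i$ was minimal and hence at most $x$. By \eqref{eq:V}, the value of $x$
at that moment was at most $x(t)+V[t-s,t]/N$. If $s>\tau$, then $Q_i(t-\tau)=X_i(t)>0$ and server
$i$ receives nothing during $(t-s,t-\tau]$. So all points of $P_i$ in that interval are departures,
and they are acknowledged by time $t$.
\end{proof}

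For an integer $0\le m<\lambda$, consider at each instant the $m$ servers with the smallest values of
$X_i(t-)$, with ties resolved by index. The selection is predictable, so their potential
acknowledgements form an $(\cF_t)$-Poisson process of rate $m$, independent of $A$. Let $Z_m$ be this
process minus $A$, and put $Y_m(t)=\sup_{s\le t}Z_m[s,t]^+$. Then $Y_m$ is a stationary M/M/1 queue,
and $\PP(Y_m\ge j)=(m/\lambda)^j$.

\begin{lemma}\label{lem:short}
Suppose that $n_\ell(t)\ge N-m$ and $\Delta_\ell(t)>0$. Then there is $s\le t$ with
$\Delta_\ell(s-)=0$ and $\Delta_\ell(t)\le Z_m[s,t]$. In particular $\Delta_\ell(t)\le Y_m(t)$.
\end{lemma}
\begin{proof}
While $\Delta_\ell>0$, each arrival lowers $\Delta_\ell$ by one and no server is raised above $\ell$.
So, on an interval ending at $t$ on which $\Delta_\ell>0$, we have $n_\ell\ge n_\ell(t)\ge N-m$
throughout. The servers with $X_i\le\ell$ are then among the $m$ lowest, and only their
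acknowledgements raise $\Delta_\ell$. Hence the increment of $\Delta_\ell$ over the interval is at most
that of $Z_m$. Since $\Delta_\ell\le N\ell$ and $Z_m$ has negative drift, the longest such interval is
finite. Let $s$ be its left endpoint.
\end{proof}

\subsection{Balance estimates.}
The first estimate is coarse but allows long latencies. Put $H=\tau\vee1$. Call a stationary process
$\Gamma$ \emph{controlled} if, for some constant $C$,
\[
\Big\|\Big(\sup_{0\le t\le H}\Gamma(t)-C\sqrt H\Big)^+\Big\|_{L^4}\le C\sqrt{H/N}.
\]
Sums of controlled processes are controlled. So is $\sup_{t-\tau\le v\le t}\Gamma(v)$, if $\Gamma$ is.

\begin{prop}\label{prop:gap}
If $\eps\le1/4$ and $\tau\eps^2\le1$, then the processes $G$ and $L(\cdot-\tau,\cdot]/N$ are
controlled.
\end{prop}
\begin{proof}
Let $\bar U$ be the average of the $U_i$, and put $u=1+\Xi+\bar U$ and $\ell=\lfloor x-4u\rfloor$. If
$\ell\le0$, then $G\le x\le4u+1$. Otherwise Lemma~\ref{lem:tall} gives
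\[
N(x-\ell)\le R_\ell\le n_\ell\,(x-\ell+u)+Nu ,
\]
so $n_\ell\ge3N/5$. Take $m=\lfloor2N/5\rfloor$, and let $\theta(t)$ be the supremum of the $b\ge0$ with
$Z_m[t-b,t]>0$, or zero if there is none. By Lemma~\ref{lem:short}, all the $X_i$ were at least $\ell$
within the last $\theta(t)$ time units. Hence in both cases
\[
G(t)\le4u(t)+1+M(t),\qquad M(t):=\max_iP_i[t-\theta(t)-\tau,\,t-\tau].
\]

Next, apply Lemma~\ref{lem:basic}(i) at the last lost point $v$ of server $i$ in $(t-\tau,t]$, if there
is one. Since $X_i(v)\ge x(v)-G(v)$ and $S(v)\ge A(v-\tau,v]$, we get
\[
L_i(t-\tau,t]\le\sup_{t-\tau\le v\le t}
\Big\{\big|P_i(v-\tau,v]-\tau\big|+\Big|\frac{A(v-\tau,v]}N-\tau\Big|+G(v)\Big\}.
\]
Average this over $i$. The proposition now follows from Lemma~\ref{lem:controlled}, which shows that all
the ingredients of the two bounds are controlled.
\end{proof}

The second estimate is much finer, and is for short latencies.

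\begin{prop}\label{prop:fine}
Let $\eps\to0$, $N\to\infty$ and $\tau\le1$. Then w.o.p., for all $\ell\ge0$,
\begin{equation}\label{eq:fine1}
n_\ell\ge\min(S-N\ell,\,N)-o(N).
\end{equation}
If $\delta\le\sqrt N$, then w.o.p., for all $\ell\ge0$,
\begin{equation}\label{eq:fine2}
n_\ell\ge\min(R_\ell,\,N-N^{0.6}).
\end{equation}
\end{prop}
\begin{proof}
Let $b=\min(\eps^{-1/2},N^{1/20})$, so that $b\to\infty$. By Chernoff's bound, w.o.p.\ we have
$V[t-s,t]\le\delta b+N^{0.55}$ for all $s\le b$, and $V[t-s,t]\le Ns/8$ for all $s\ge b$.

Suppose first that $\Delta_\ell=0$ at some time in $[t-b,t]$. After the last such time $R_\ell$ does not
increase, and at that time it equals $S-N\ell$. By \eqref{eq:V},
\[
R_\ell(t)\le S(t)-N\ell+\delta b+N^{0.55}.
\]
Otherwise, no server with $X_i(t)>\ell$ has received a task in the last $b$ time units. For such a server
\eqref{eq:tall} gives $X_i(t)\le x(t)+U_i(t)-b/4$, once $b$ is large. Hence
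\[
R_\ell(t)\le(S(t)-N\ell)^++\sum_i(U_i(t)-b/4)^+ .
\]
The last sum is $o(N)$ w.o.p. If $\delta\le\sqrt N$, then $b=N^{1/20}$ and the sum is zero w.o.p.

Thus $R_\ell\le(S-N\ell)^++o(N)$ in general, and $R_\ell\le(S-N\ell+N^{0.6})^+$ when $\delta\le\sqrt N$.
Apply these bounds at level $\ell+1$, and use $n_\ell=R_\ell-R_{\ell+1}$ and $R_\ell\ge S-N\ell$.
\end{proof}

\section{Steady-state analysis: diverging waiting times}\label{sec:large}

In the first two subsections we assume that $\tau\eps^2\to0$ and $\bar w:=h+1/\delta\to\infty$. Then
$\Lambda\to\infty$. The left side of \eqref{eq:h} is convex in $h$, vanishes at $h=0$, and is at most
$h^2/(2\tau)$. So $h\ge\sqrt{2\tau\Lambda}$, and therefore
\begin{equation}\label{eq:small}
\sqrt H=o(\bar w),\qquad \eps\tau=o(\bar w).
\end{equation}
Fix $\eta\in(0,1/4)$. Constants may depend on $\eta$, except in terms written $O(\eta)$.

\subsection{Lower bound for all policies.}
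Under any policy $T(t)\ge\sup_s(A-P)(t-s,t]$, and this supremum has mean $\lambda/\delta$. So
$W\ge1/\delta-1$, which suffices if $h$ is bounded. Assume from now on that $h\to\infty$.

Let $\Psi(v)=\E(\Po(\tau)-v)^+$, which is convex and decreasing. By Lemma~\ref{lem:basic}(i) and Jensen's
inequality,
\begin{equation}\label{eq:psi}
\eps\tau=\frac{\E L(t-\tau,t]}N\ge\frac1N\sum_i\E\Psi(X_i)\ge\E\Psi(x).
\end{equation}
Put $k=\tau+(1-\eta)h$, and consider the integers $j$ with $j-\tau\in[(1-3\eta/4)h,\,(1-\eta/2)h]$. By
Stirling's formula and convexity of the left side of \eqref{eq:h}, each of them satisfies
\[
\PP(\Po(\tau)=j)\ge c\,(\tau+h)^{-1/2}e^{-(1-\eta/2)\Lambda}.
\]
Since $h\ge1\vee\sqrt\tau$, it follows that
\[
\Psi(k)\ge c\,h^2(\tau+h)^{-1/2}e^{-(1-\eta/2)\Lambda}\ge c\,\eps(1+\tau)\,e^{\eta\Lambda/2}.
\]
Now \eqref{eq:psi} gives $\PP(x\le k)\to0$. Since $\Psi(v)\ge(\tau-v)^+$, it also gives
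\[
\E(k-x)^+\le h\,\PP(x\le k)+\eps\tau=o(\bar w).
\]

Fix finitely many numbers $a_j\ge0$ and put $s_j=a_j/(N\eps^2)$. With probability tending to one,
$x(t-s_j)>k$ for all $j$. On this event \eqref{eq:V} gives
\[
\delta\,(x(t)-k)\ge\max_j\big\{-\eps V(t-s_j,t]\big\}.
\]The right side converges in law to $\max_j\{\sqrt2B(a_j)-a_j\}$, where $B$ is a standard Brownian motion.
The supremum over all $a\ge0$ has mean one. By Fatou's lemma, on refining the grid,
$\liminf\delta\,\E(x-k)^+\ge1$. Together with \eqref{eq:W}, these bounds give $W\ge(1-\eta-o(1))\bar w$.

\subsection{Upper bound for JSQ.}
Put $\hat h=h\vee1$ and $k=\lceil\tau+(1+\eta)\hat h+1\rceil$. Fix $t$, and let
$t_0=\sup\{v\le t:\min_iX_i(v)<k\}$. This is finite by Lemma~\ref{lem:stab}. Then $x(t_0)\le k+G(t_0)$, and
all the $X_i$ are at least $k$ on $(t_0,t]$. By \eqref{eq:X} we have $T(t_0)/N\le k-\tau+\Gamma(t_0)$, where
\[
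\Gamma(v)=G(v)+\frac{L(v-\tau,v]}N+\Big|\tau-\frac{P(v-\tau,v]}N\Big| .
\]
Also $T(t)=T(t_0)+(A-P)(t_0,t]+L(t_0,t]$. Writing $s=t-t_0$, we obtain
\begin{equation}\label{eq:three}
\frac{T(t)}N\le k-\tau+\Big\{\frac{(A-P)(t-s,t]}N+2\eta\eps s\Big\}
+\Big\{\Gamma(t-s)-\eta\eps s\Big\}+\Big\{\frac{L(t_0,t]}N-\eta\eps s\Big\}.
\end{equation}
We bound the three braces in turn.

\emph{First term.} By Kingman's bound, its supremum over $s\ge0$ has mean at most $1/((1-2\eta)\delta)$.

\emph{Second term.} The process $\Gamma$ is controlled, by Proposition~\ref{prop:gap} and
Lemma~\ref{lem:controlled}. Put $r=\sqrt{H/N}$. On the $j$th block of length $H$ before $t$, counting from
$j=0$, we have $\Gamma\le C\sqrt H+r\xi_j$. Here the $\xi_j\ge0$ are identically distributed and
$\E\xi_0^4\le C$. Since $\eps H=\delta r^2$, the supremum of the second term has mean at most
\[
C\sqrt H+r\Big(\sum_{j\ge0}\E\big[(\xi_j-\eta\delta rj)_+^2\big]\Big)^{1/2}
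\le C\sqrt H+C\sqrt{r/\delta}.
\]
This is $o(\bar w)$ by \eqref{eq:small}.

\emph{Third term.} If $\tau=0$, no service is lost on $(t_0,t]$. If $\tau>0$, split the past of $t$ into
blocks $B_1,B_2,\dots$ of length $\tau$, and put
\[
\ell_{ij}=\sup_{v\in B_j}\big(P_i(v-\tau,v]-k\big)^+ .
\]
Apply Lemma~\ref{lem:basic}(i) at the last lost point of server $i$ in $B_j\cap(t_0,t]$. It shows that server
$i$ loses at most $\ell_{ij}$ points in that set. Hence the third term is at most
\[
\eta\eps\tau+\frac1N\sup_{n\ge0}\sum_{j\le n}\Big(\sum_i\ell_{ij}-\eta\delta\tau\Big).
\]
By Lemma~\ref{lem:moving}, $\sum_i\ell_{ij}$ has mean $o(\delta\tau)$ and variance $o(N\tau)$. The terms with
$j$ odd are i.i.d., and so are those with $j$ even. Kingman's bound, applied to each family, shows that the
displayed quantity has mean at most $\eta\eps\tau+o(1/\delta)=o(\bar w)$.

Taking expectations in \eqref{eq:three} gives $\WJ\le(1+O(\eta)+o(1))\bar w$. Since $\eta$ is arbitrary and
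$W^*\le\WJ$, Theorem~\ref{thm:value}(i) is proved. \qed

\subsection{Very long latency.}\label{ssec:rr}
\begin{proof}[Proof of Theorem~\ref{thm:rr}]
Under round-robin each server is a GI/M/1 queue whose interarrival times have variance $N/\lambda^2$.
Kingman's bound gives $\WR\le(1+o(1))(1+1/N)/(2\eps)$.

Under any policy,
\[
Q_i(t)\ge\sup_{s\le\tau}(A_i-P_i)(t-s,t].
\]
The path of $A_i$ up to time $t$ is $\cF_t$-measurable, while that of $P_i$ on $(t-\tau,t]$ is independent of
$\cF_t$. So $\E[Q_i(t)\mid\cF_t]$ is at least a convex functional of $A_i$, the same for all $i$. Averaging
over $i$ and using Jensen's inequality,
\[
\frac{\E T}N\ge\E\sup_{s\le\tau}\Big\{\frac{A(0,s]}N-\Pi(0,s]\Big\},
\]
where $\Pi$ is an independent unit-rate Poisson process. Pass to a subsequence with $1+1/N\to v$ and
$\tau\eps^2\to\theta\in(0,\infty]$. By Donsker's theorem and Fatou's lemma,
\[
\liminf\eps W^*\ge\E\sup_{a<\theta}\{\sqrt v\,B(a)-a\}.
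\]
The right side is positive, and equals $v/2$ if $\theta=\infty$. Round-robin is admissible for every latency,
so the asymptotics of $\WR$ follow, as do (i) and (ii).

For (iii), \eqref{eq:h} gives $h\le C(\sqrt{\tau\Lambda}+\Lambda)$, so $\eps h\to0$. By
Theorem~\ref{thm:value} we then have $\eps W^*=1/N+o(1)$. In parts (ii) and (iii) of that theorem this holds
because $N\to\infty$ and $W^*$ is bounded, as shown below.
\end{proof}

\section{Steady-state analysis: bounded waiting times}\label{sec:bounded}

Throughout this section $h+1/\delta$ is bounded. Then $\delta\ge c$ and $N\to\infty$, and \eqref{eq:h} forces
$\tau\le\eps^c$. Since $F(k)\le\tau^k$, there is a fixed $K$ with $F(K)=o(\eps)$. Since $\tau\to0$, the function
$F$ is eventually convex and satisfies $F(k)-F(k+1)\ge F(k)/2$. Hence
\begin{equation}\label{eq:decay}
F(v+s)\le e^{-s/2}F(v),\qquad v,s\ge0 .
\end{equation}
By Lemma~\ref{lem:stab}, under JSQ the complement of an event that holds w.o.p.\ contributes $O(N^{-r})$, for
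every $r$, to each expectation below. We discard such contributions without comment.

\begin{lemma}\label{lem:drift}
Let $g$ be a Lipschitz function. Suppose that $g$ has compact support, or that the policy is JSQ. Then
\[
\Big|\E\big[\lambda\big(g(x+1/N)-g(x)\big)+(I-\delta)g(x)\big]\Big|
\le C\|g'\|_\infty\,(\delta\tau+\eps\log^2N).
\]
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:basic}(iii), the expectation vanishes if $I=I(t)$ is replaced by $I(t-\tau)$. By stationarity,
this replacement changes it by at most $\|g'\|_\infty\E[I(0)\,|x(\tau)-x(0)|]$. Now $\E I=\delta$, and
\[
N|x(\tau)-x(0)|\le A(0,\tau]+P(-\tau,0].
\]
The right side is at most $4N\tau+\log^2N$ w.o.p.
\end{proof}

\begin{lemma}\label{lem:jensen}
If $v\ge1$ and $F(v)>\eps$, then $\E x\ge v-C\tau$ under any admissible policy.
\end{lemma}
\begin{proof}
Let $\nu$ be the number of servers that received no task in $(t-\tau,t]$. Then $\E\nu\ge N(1-\tau)$. By
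Lemma~\ref{lem:basic}(ii) and convexity, $\E[I\mid\cF_t]\ge\nu F(S/\nu)$. The right side is jointly convex in
$(\nu,S)$ and increasing in $\nu$. Hence $\eps\ge(1-\tau)F(\E x/(1-\tau))$. Now use \eqref{eq:decay} and $v\le K$.
\end{proof}

\subsection{Lighter loads.}
\begin{proof}[Proof of Theorem~\ref{thm:value}(iii)]
The lower bound follows from Lemma~\ref{lem:jensen} and \eqref{eq:W}. For the upper bound, fix $\eta\in(0,1)$, and
put $k=1+y_0+3\eta$ and $\ell=\lfloor k-\eta\rfloor\ge1$.

On $\{x\ge k\}$, \eqref{eq:fine1} gives $n_\ell\ge N\max(k-2\eta-\ell,\,\eta/2)$ w.o.p. By Lemma~\ref{lem:short},
$\Delta_\ell\le\log^2N$ w.o.p.\ on the same event. Lemma~\ref{lem:basic}(ii) and \eqref{eq:decay} then give
\[
\E[I\mid\cF_t]\le\Delta_\ell+(N-n_\ell)F(\ell)+n_\ell F(\ell+1)\le\log^2N+NF(k-2\eta)
\le(e^{-\eta/2}+o(1))\,\delta .
\]
Lemma~\ref{lem:drift} with $g(x)=(x-k)^+$ yields
\[
(1-e^{-\eta/2}-o(1))\,\delta\,\E g(x)\le1+o(\delta).
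\]
So $\E(x-k)^+\to0$, and \eqref{eq:W} completes the proof.
\end{proof}

\subsection{Local estimates for the idleness.}
From now on $\delta=o(\sqrt N)$. Put
\[
\sigma=Nw,\qquad z=\frac{x-1}w,\qquad b_N(a)=(1/a-w)^++w\big(NF(1+wa)-\delta\big),\quad a>0 .
\]
The function $b_N$ is the logarithmic derivative of the density of $Y/w$. It is convex and nonincreasing.

We first record the size of $w$. Since $(\log f)'\ge-\delta$ everywhere, $w\ge1/\delta$. Since
$(\log f)'\le-\delta/2$ on $[K,\infty)$, $w$ is bounded. If $\tau>4\eps$, then $f$ increases on $(0,1/2]$, so
$w\ge1/4$. It follows that
\begin{equation}\label{eq:scales}
\sqrt N=o(\sigma),\qquad\delta=o(\sigma),\qquad\tau=o(w).
\end{equation}
Also $\E z^-\le\E J/\sigma\le\delta/\sigma\to0$. By \eqref{eq:W}, $W/w=(1+o(1))\E z+o(1)$.

The next lemma handles the servers that are idle without the dispatcher's knowledge.

\begin{lemma}\label{lem:slow}
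Fix $0<\eta<M$.
\begin{enumerate}
\item[\normalfont(i)] Under any admissible policy, w.o.p.\ on $\{z\le M\}$,
\[
\E[I\mid\cF_t]\ge(1-2\tau)J+NF\big(1+w(z^++\eta)\big).
\]
\item[\normalfont(ii)] Under JSQ, w.o.p.\ on $\{z\ge\eta\}$,
\[
\E[I\mid\cF_t]\le J+NF\big(1+w(z\wedge M-\eta)\big)+o(1).
\]
\end{enumerate}
\end{lemma}
\begin{proof}
(i) Let $\tilde F$ agree with $F$ on $[1,\infty)$ and be affine on $[0,2]$. It is convex and nonincreasing, and
$\tilde F(0)\le2\tau$. With $\nu$ as in Lemma~\ref{lem:jensen}, Lemma~\ref{lem:basic}(ii) gives
\[
\E[I\mid\cF_t]\ge(1-2\tau)J+\nu\tilde F(S/\nu).
\]
W.o.p., $N-\nu\le2N\tau+\log^2N=o(\sigma)$. Then $S/\nu\le1+wz^++o(w)$ and $\nu\ge N(1-o(w))$. The claim follows
from \eqref{eq:decay}.

(ii) By Lemma~\ref{lem:basic}(ii), it suffices to bound $\Theta=\sum_{i:X_i\ge1}F(X_i)$. For any $\ell\ge1$,
\[
\Theta\le\tau\Delta_\ell\,\mathbf 1_{\{\ell\ge2\}}+NF(\ell+n_\ell/N).
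\]
Put $x'=1+w(z\wedge M)$. If $w\to0$, take $\ell=1$. Then \eqref{eq:fine2} gives $n_1\ge N(x'-1)$, which suffices.

If $w\ge c$, take $\ell=\lfloor x'-\eta w/2\rfloor\ge1$. Then \eqref{eq:fine2} gives both $n_\ell\ge cN$ and
$\ell+n_\ell/N\ge x'-\eta w$. By Lemma~\ref{lem:short}, $\Delta_\ell\le\log^2N$ w.o.p. Finally $\tau\log^2N\to0$,
because $\tau\le\eps^c\le N^{-c/2}$.
\end{proof}

We turn to the servers that are known to be idle.

\begin{lemma}\label{lem:fast}
Let $g\ge0$ be continuous with support in $[a,a+\eta]$.
\begin{enumerate}
\item[\normalfont(i)] Under any admissible policy,
$\displaystyle w\,\E[g(z)J]\ge\Big(\frac1{a^++5\eta}-w\Big)^+\E g(z)-o(1)$.
\item[\normalfont(ii)] Under JSQ, if $a>0$, then
$\displaystyle w\,\E[g(z)J]\le\Big(\frac1a-w\Big)^+\E g(z)+o(1)$.
\end{enumerate}
\end{lemma}
\begin{proof}
By \eqref{eq:V}, \eqref{eq:scales} and $\E L(0,1]=\delta$,
\begin{equation}\label{eq:frozen}
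\sup_{t-1\le v\le t}|z(v)-z(t)|\to0\quad\text{in probability.}
\end{equation}
Let $c\sigma\le n\le N$. Let $Z$ be an $(\cF_t)$-Poisson process of rate $N-n$, independent of $A$, minus $A$. Put
\[
\hat Y=\sup_{s\le t}Z[s,t]^+,\qquad \check Y=\sup_{t-1\le s\le t}Z[s,t]^+ .
\]
Then $\hat Y$ is geometric with mean $(N-n)/(n-\delta)$, so $w\hat Y$ is bounded in $L^2$. By Doob's inequality on
dyadic blocks, $\PP(\hat Y\ne\check Y)\le CN/\sigma^2\to0$. Moreover, $\check Y$ is independent of $\cF_{t-1}$.
Replacing $z(t)$ by $z(t-1)$ with the help of \eqref{eq:frozen}, we get
\begin{equation}\label{eq:decor}
w\,\E[g(z)\hat Y]=w\,\E[g(z)\check Y]+o(1)=w\,\frac{N-n}n\,\E g(z)+o(1).
\end{equation}

(ii) Take $n=\lfloor\min(\sigma a,N-N^{0.6})\rfloor$ and $Z=Z_{N-n}$. By \eqref{eq:fine2}, $n_1\ge n$ w.o.p.\ on
$\{g(z)>0\}$. Lemma~\ref{lem:short} then gives $J\le\hat Y$, and \eqref{eq:decor} applies.

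(i) Take $n=\lceil\sigma(a^++5\eta)\rceil$. If $n\ge N$, there is nothing to prove. Call server $i$ \emph{ready} at
time $v$ if $X_i(v)=1$ and $Q_i(v-\tau)=1$. A potential acknowledgement of a ready server raises $J$ by one. At least
$2N-S-2J$ servers have $X_i=1$, and at most $A(v-\tau,v]$ of them are not ready.

At each instant select $N-n$ servers predictably, taking ready servers first. Let $Z$ count their potential
acknowledgements minus the arrivals. For $v\in[t-1,t]$ put $\check Y(v)=\sup_{t-1\le s\le v}Z[s,v]^+$. With
probability tending to one, the following hold for all $v\in[t-1,t]$:
\[
z(v)\le z(t)+\eta,\qquad A(v-\tau,v]\le\eta\sigma,\qquad\check Y(v)\le\eta\sigma .
\]
The last holds because $Z$ has negative drift and fluctuations of order $\sqrt N$ on a unit interval.

Suppose that these inequalities hold and that $g(z(t))>0$. Whenever $J=\check Y$, at least
$N-\sigma(a^++5\eta)\ge N-n$ servers are ready, so an upward jump of $\check Y$ is also one of $J$. Further, $J$
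decreases only at arrivals, and at each arrival a positive $\check Y$ decreases too. Hence $J\ge\check Y$ on
$[t-1,t]$. The exceptional event contributes $o(1)$ by the $L^2$ bound, and \eqref{eq:decor} applies.
\end{proof}

The last estimate controls the upper tail under JSQ.

\begin{lemma}\label{lem:tail}
Under JSQ, for fixed $0<\eta<M$,
\[
\big(-b_N(M-\eta)-o(1)\big)\,\E(z-M)^+\le\PP(z>M-1/\sigma)+C\delta\tau+o(1).
\]
\end{lemma}
\begin{proof}
Let $\Phi=(R_1/\sigma-M)^+$. Since $R_1=S-N+J$, we have
\[
(z-M)^+\le\Phi,\qquad \E\Phi\le\E(z-M)^++\delta/\sigma .
\]
Consider the stationary process $\Phi\,J(J+1)/2$. Under JSQ, $R_1$ increases only when $J=0$, so the jumps of $\Phi$
never increase this process. The count $J$ increases at rate at most $N-n_1$, and decreases at rate $\lambda$ when
positive. Therefore $\E[\Phi\,((N-n_1)(J+1)-\lambda J)]\ge0$, that is,
\[
\E[\Phi J(n_1-\delta)]\le\E[\Phi\,(N-n_1)] .
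\]
By \eqref{eq:fine2}, $n_1\ge\min(\sigma M,N-N^{0.6})$ w.o.p.\ on $\{\Phi>0\}$. Hence
\[
w\,\E[(z-M)^+J]\le\big((1/M-w)^++o(1)\big)\E(z-M)^++o(1).
\]
Insert this bound and Lemma~\ref{lem:slow}(ii) into Lemma~\ref{lem:drift}, applied to $g=w(z-M)^+$.
\end{proof}

\subsection{Identification of the limit.}
\begin{proof}[Proof of Theorem~\ref{thm:value}(ii)]
The laws of $Y/w$ are log-concave with mean one, hence uniformly integrable. Along a subsequence they converge to a law
$\pi$ with mean one, and $b_N$ converges pointwise to a nonincreasing function $b$ with values in $[-\infty,\infty]$. If
$b$ is finite at two points, convexity implies that $b>-\infty$ everywhere. So there are two cases.

In each case we show that $\liminf\E z\ge1$ under any sequence of admissible policies, and that under JSQ $z$ converges
in law to $\pi$ with $\E z\to1$. This suffices, because $S-T\ge0$ has mean at most $N\tau=o(\sigma)$.

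\medskip\noindent\textbf{Case 1:} $b=+\infty$ on $(0,1)$, $b=-\infty$ on $(1,\infty)$, and $\pi$ is the point mass at $1$.

Fix $\eta\in(0,1)$. Since $b_N(1-\eta)\to\infty$, eventually $F(1+(1-\eta)w)>\eps$. Lemma~\ref{lem:jensen} and
\eqref{eq:scales} give $\liminf\E z\ge1-\eta$ under any policy.

Next, $-b_N(1+2\eta)\to\infty$. We claim that $\delta\tau=o(-b_N(1+2\eta))$. This is clear if $\delta\tau$ is bounded. If
$\delta\tau\to\infty$, then $\tau/\eps=\delta\tau N/\delta^2\to\infty$, so $w\ge1/4$. Eventually $b_N(1+\eta)\le0$, and then
\eqref{eq:decay} gives $-b_N(1+2\eta)\ge c\delta-1$. The claim follows because $\tau\to0$.

Lemma~\ref{lem:tail} now gives $\E(z-1-3\eta)^+\to0$ under JSQ. Since $\eta$ is arbitrary and $\liminf\E z\ge1$, we conclude
that $z\to1$ in $L^1$.

\medskip\noindent\textbf{Case 2:} for some $a_0\ge0$, $b=+\infty$ on $(0,a_0)$, $b$ is finite and continuous on
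$(a_0,\infty)$, and $\pi$ has density proportional to $\exp\int b$ on $(a_0,\infty)$.

If $a_0=0$, then $b(0+)=+\infty$, because of the term $1/a$ in $b_N$. We first show that $\delta\tau\to0$. Otherwise, along a
subsequence, $\delta\to\infty$ and $\tau/\eps\to\infty$, so $w\ge1/4$. For $a>a_0$ we would have
$NF(1+wa)=\delta+O(1)$. Then \eqref{eq:decay} would force $b_N(a+1)\to-\infty$, a contradiction.

Lemma~\ref{lem:drift} and a Taylor expansion therefore give, for $g\in C_c^2(\R)$ and any admissible policy,
\begin{equation}\label{eq:stat}
\E\big[g'(z)+w(I-\delta)g(z)\big]\to0 .
\end{equation}
Let $\mu$ be a subsequential limit of the laws of $z$ on $[-\infty,\infty]$. It is carried by $[0,\infty]$, since
$\E z^-\to0$.

\emph{Lower bound.} Let $g\ge0$. Use a smooth partition of unity to write $g$ as a sum of functions supported on intervals of
length $\eta$. By \eqref{eq:stat} and Lemmas~\ref{lem:slow}(i) and~\ref{lem:fast}(i),
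\[
\limsup\E\big[g'(z)+b_N(z^++5\eta)\,g(z)\big]\le0 .
\]
Let $\tilde b$ be any continuous function on $\R$ with $\tilde b\le b$ on $(a_0,\infty)$. Letting $\eta\downarrow0$, we obtain
\[
\int(g'+\tilde bg)\,d\mu\le0\qquad\text{for all }g\in C_c^2(\R),\ g\ge0 .
\]
Let $\tilde B$ be a primitive of $\tilde b$. The inequality says that $e^{-\tilde B}\mu$ has a nonnegative distributional
derivative. So on $\R$ the measure $\mu$ has a density equal to $e^{\tilde B}$ times a nondecreasing function, and any remaining
mass is at $+\infty$. Hence $\mu$ stochastically dominates the law with density proportional to $e^{\tilde B}$, whenever this
function is integrable.

Choose $\tilde b$ equal to $b$ slightly to the right of $a_0$ and beyond, and very large slightly to the left of $a_0$ and beyond.
The corresponding laws approximate $\pi$. Thus $\mu$ dominates $\pi$, and $\liminf\E z\ge1$.

\emph{Upper bound for JSQ.} Since $\pi$ is a probability measure, $b(M-1)\le-c$ for all large $M$. By Lemma~\ref{lem:tail},
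\[
\limsup\E(z-M)^+\le C\limsup\PP(z>M-1).
\]
This shows first that $\E z^+$ is bounded, and then, by Markov's inequality, that $z$ is asymptotically uniformly integrable. In
particular $\mu$ has no mass at $+\infty$.

Let $g\ge0$ have compact support in $(a_0,\infty)$. Use \eqref{eq:stat}, a partition of unity, and Lemmas~\ref{lem:slow}(ii)
and~\ref{lem:fast}(ii). Letting $\eta\downarrow0$, we get $\int(g'+bg)\,d\mu\ge0$. So on $(a_0,\infty)$ the density of $\mu$ with
respect to $\pi$ is nonincreasing, and any remaining mass lies in $[0,a_0]$. Hence $\pi$ dominates $\mu$. Together with the lower
bound this gives $\mu=\pi$, and uniform integrability gives $\E z\to1$.
\end{proof}

\appendix

\section{Stability of JSQ}\label{app:stab}

\begin{proof}[Proof of Lemma~\ref{lem:stab}]
The queue lengths together with the times of the unacknowledged departures form a Markov process, which regenerates whenever
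$X=0$. Start it in that state and fix an integer $r\ge1$. The potential acknowledgements of server $i$ are real ones unless
$Q_i(t-\tau)=0$, and in that case $X_i(t)=A_i(t-\tau,t]$. Also $\lambda\min_iX_i^r\le(1-\eps)\sum_iX_i^r$. Hence the drift of
$\sum_iX_i^{r+1}$ in the filtration $(\cF_t)$ is at most
\[
-(r+1)\,\eps\sum_iX_i^r+C_r\Big(N+\sum_iX_i^{r-1}+A(t-\tau,t]^r\Big).
\]
By induction on $r$, the time averages of $\E\sum_iX_i^r$ are bounded by a polynomial in $N$, $\tau$ and $1/\eps$.

From any state with $S\le M$, the process reaches $X=0$ within time $1+\tau$ with probability bounded away from zero. So the
state $X=0$ has positive long-run occupation, and the regeneration cycles have finite mean. This gives the stationary version,
and Fatou's lemma gives the moment bounds.
\end{proof}

\section{Concentration estimates}

\begin{lemma}\label{lem:controlled}
Assume $\eps\le1/4$ and $\tau\eps^2\le1$. Then $\Xi$, $\bar U$ and $M$ are controlled, and so are
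\[
\Big|\frac{A(t-\tau,t]}N-\tau\Big|,\qquad
\frac1N\sum_i\sup_{t-\tau\le v\le t}\big|P_i(v-\tau,v]-\tau\big| .
\]
\end{lemma}
\begin{proof}
By Doob's inequality, the supremum of a centered Poisson process of rate at most $N$, over an interval of length $s\ge1$, has
$L^p$ norm at most $C_p\sqrt{Ns}$. Since $\eps\tau\le\sqrt H$, this handles the term containing $A$.

An average of $N$ i.i.d.\ nonnegative variables with $L^4$ norm at most $C\sqrt H$ has mean at most $C\sqrt H$. It differs from its
mean by at most $C\sqrt{H/N}$ in $L^4$. This handles the last process. It also handles $\bar U$, because $\sup_{[0,H]}U_i$ is at most
$U_i(0)$ plus twice the supremum of the centered $P_i$ over an interval of length $H$.

For $\Xi$, let $\tilde V$ be the centered version of $V$. Since $V$ has drift $\delta=N\eps$,
\[
\sup_{[0,H]}\Xi\le\eps\tau+\frac2N\sup_{s\le H}|\tilde V(0,s]|
+\sup_{s\ge0}\Big\{\frac{|\tilde V(-s,0]|}N-\frac{(s-H)^+}4\Big\}.
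\]
In the last supremum, the range $s\le2H$ contributes at most $C\sqrt{H/N}$ in $L^4$. For $j\ge1$, the range $2^jH\le s\le2^{j+1}H$
contributes at most $C(2^jH/N)^6(2^jH)^{-8}$ to the fourth moment, by the twelfth-moment bound. These terms sum to at most $C(H/N)^2$.

For $M$, recall that $m\le2N/5$ and $\lambda\ge3N/4$. Divide time into cells of length $1/N$, and apply Chernoff's bound to $Z_m$ between
each pair of cells. This gives $\PP(\sup_{[0,1]}\theta>b)\le CNe^{-cNb}$. Take $b=j/(10\sqrt N)$. Every window of length $b$ that ends in
$[0,1]$ lies in one of $2+1/b$ fixed intervals of length $2b$, and $\PP(\Po(2b)\ge j)\le(2eb/j)^j$. So for $j\ge7$,
\[
\PP\Big(\sup_{[0,1]}M\ge j\Big)\le CNe^{-cj\sqrt N}+CN^{3/2}\Big(\frac e{5\sqrt N}\Big)^j\le CN^{-2}e^{-c'j}.
\]
A union bound over unit intervals gives $\E(\sup_{[0,H]}M-7)_+^4\le CHN^{-2}\le C(H/N)^2$.
\end{proof}

\begin{lemma}\label{lem:moving}
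Let $\tau>0$, $\eps\to0$ and $\tau\eps^2\to0$. Fix $\eta\in(0,1)$, put $\hat h=h\vee1$, and let $k\ge\tau+(1+\eta)\hat h+1$. For a
unit-rate Poisson process $\Pi$, let
\[
\ell=\sup_{0<v\le\tau}\big(\Pi(v-\tau,v]-k\big)^+ .
\]
Then $\E\ell=o(\eps\tau)$ and $\E\ell^2=o(\tau)$.
\end{lemma}
\begin{proof}
Split $(0,\tau]$ into $\lceil1/\eta\rceil$ intervals of length at most $\eta\tau$. Let $(v_0,v_1]$ be one of them, and let $\tilde\Pi$ be the
centered process. For $v\in(v_0,v_1]$,
\[
\Pi(v-\tau,v]-\tau=\tilde\Pi(v-\tau,v_1-\tau]+\tilde\Pi(v_1-\tau,v_0]+\tilde\Pi(v_0,v].
\]
The three terms depend on disjoint intervals of total length at most $(1+\eta)\tau$. As functions of $v$, the first is a backward
martingale and the last a forward martingale. By Doob's $L^2$ inequality, for $a>0$,
\[
\E\exp\Big\{a\sup_{v_0<v\le v_1}\big(\Pi(v-\tau,v]-\tau\big)\Big\}\le16\exp\{(1+\eta)\tau(e^a-1-a)\}.
\]
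Take $a=\log(1+\hat h/\tau)$. Then $a\hat h-\tau(e^a-1-a)\ge\Lambda$ by \eqref{eq:h}. Hence
\[
\PP(\ell>y)\le Ce^{-(1+\eta)\Lambda-a(1+y)},\qquad
\E\ell^p\le Ce^{-(1+\eta)\Lambda}e^{-a}a^{-p},\quad p=1,2 .
\]
If $\tau\le1$, then $e^{-a}\le\tau$ and $a\ge\log2$. If $\tau\ge1$, then $\hat h\ge\sqrt\tau$, so $a\ge1/(2\sqrt\tau)$. In both cases the
claims follow from $e^{-\Lambda}=\eps\sqrt{1+\tau}\to0$.
\end{proof}

\end{document}
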